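\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\kk}{\Bbbk}
\newcommand{\eps}{\varepsilon}
\newcommand{\nn}{\mathfrak n}
\newcommand{\OO}{\mathcal O}
\newcommand{\ct}[1]{\langle #1\rangle}
\DeclareMathOperator{\ad}{ad}

\title{A substitution rule for the descent algebra of type $D$,\\ and torsion explosion in its quiver}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bergeron and van Willigenburg expressed products in the descent algebra $\Sigma(D_n)$ as sums over integer templates. We give an explicit change of basis after which every product is a substitution of Lie polynomials into words. From it we obtain a product formula for the Cartan matrix and explicit information on the Ext quiver, which has been an open problem in type $D$. In types $A$ and $B$ the quiver has at most two arrows between two vertices, and is the same in every characteristic not dividing $|W|$. Both properties fail in type $D$. Arrow multiplicities reach $\exp(cn/\log n)$, and for large $n$ the quiver differs from the characteristic zero quiver at \emph{every} prime $p$ with $n<p\le\exp(cn^{1/30})$.
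\end{abstract}

\section{Introduction}

Throughout, $n\ge4$ and $\kk$ is a field of characteristic $0$ or $p>n$. Equivalently, $|D_n|$ is invertible in $\kk$. Solomon's descent algebra $\Sigma(W)\subseteq\kk W$ has a basis consisting of the sums $\mathcal X_J$ of the minimal left coset representatives of the standard parabolic subgroups $W_J$. For $W=D_n$ we label this basis by compositions $q=(q_1,\dots,q_k)$, as in \cite{BvW}:
\begin{itemize}
\item if $|q|\le n-2$, then $B_q$ belongs to $D_{n-|q|}\times S_{q_1}\times\dots\times S_{q_k}$;
\item if $|q|=n$, then $B_q$ belongs to $S_{q_1}\times\dots\times S_{q_k}$;
\item if $|q|=n$ and $q_1\ge2$, then $B_{q'}$ is the image of $B_q$ under the diagram automorphism exchanging $s_1$ and $s_{1'}$.
\end{itemize}

\subsection*{Previous results}

The main theorem of \cite{BvW} expands $B_pB_q$ as a sum over templates, with several cases. It yields a quotient of $\Sigma(D_n)$ isomorphic to $\Sigma(B_{n-2})$. Further homomorphisms between types $B$ and $D$ were found in \cite{ABN}. Primitive idempotents for every $W$ were constructed in \cite{BBHT}, and the Loewy length in type $D$ was determined in \cite{BP,S2}.

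More is known in types $A$ and $B$. The action of the descent algebra on Lie monomials is described in \cite{GR,BB}. The quivers were determined by Schocker \cite{Sch} and Saliola \cite{S1}. They have multiplicities at most $2$, and they are independent of the characteristic provided it does not divide $|W|$.

In type $D$, individual quivers can be computed by Pfeiffer's algorithm \cite{P1}. The general problem is recorded as open in \cite{P2}, and again in 2026 by Erdmann and Lim \cite{EL}, who treat small ranks by computer. Benson and Lim \cite{BL} attach an integer $n_W$ to each $W$ such that the quiver in characteristic $p\nmid n_W$ is the characteristic zero quiver; see \cite[Corollary 3.5]{EL}.

\subsection*{The substitution rule}

Let $T=\kk\langle x_1,x_2,\dots\rangle$, and let $L\subset T$ be the free Lie algebra on the same letters. A word $x_q=x_{q_1}\cdots x_{q_k}$ has \emph{length} $k$ and \emph{weight} $|q|$. Its \emph{content} is the partition obtained by sorting $q$. We write $T_\lambda,L_\lambda$ for content components, $T[d],L[d]$ for weight components, and $\pi_d$ for the projection onto weight $d$. A partition $\lambda$ has $\ell(\lambda)$ parts, of which $m_a(\lambda)$ equal $a$.

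We compute in $\bar T=T/(\text{weights}>n)$. Put
\[
X=x_1+\dots+x_n,\qquad E=\exp X,\qquad H_q=\pi_{q_1}(\exp 2X)\cdots\pi_{q_k}(\exp 2X).
\]
For $j\in\{0,1\}$ let $\theta_j$ be the automorphism $x_a\mapsto-(-1)^{ja}x_a$. Let $L_j^\pm$ be its eigenspaces on $L$, and let $U_j$ be the unital subalgebra generated by $L_j^+$. Thus $L_0^-$ is spanned by the Lie monomials of odd length. The space $L_1^-$ is spanned by those with an odd number of letters of even weight.

Write $(P_1,\dots,P_r)=\frac1{r!}\sum_{\sigma\in S_r}P_{\sigma1}\cdots P_{\sigma r}$. By the Poincar\'e--Birkhoff--Witt (PBW) theorem, the map
\begin{equation}\label{pbw}
U_j\otimes S(L_j^-)\to T,\qquad u\otimes P_1\cdots P_r\mapsto u\,(P_1,\dots,P_r)
\end{equation}
is bijective in weights at most $n$. We can therefore define bilinear products $\circ_j$ on $\bar T$ by
\begin{equation}\label{rule}
x_{a_1}\cdots x_{a_k}\ \circ_j\ u\,(P_1,\dots,P_r)
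=\delta_{kr}\,u\sum_{\sigma\in S_r}\pi_{a_1}(P_{\sigma1})\cdots\pi_{a_r}(P_{\sigma r})
\qquad(u\in U_j,\ P_i\in L_j^-).
\end{equation}
Let $\tau$ be a symbol with $\tau^2=1$. On $\tilde A=\bar T\oplus\tau T[n]$ define
\[
\tau^if\circ\tau^jg=\tau^{i+j}(f\circ_jg).
\]

\begin{theorem}\label{main}
The product $\circ$ is associative, and $T[n-1]\oplus\tau x_1T[n-1]$ is an ideal of $\tilde A$. Let $A$ be the quotient. Then
\[
B_q\mapsto EH_q\ \ (|q|\le n-2),\qquad
B_q\mapsto\tfrac{1+\tau}2H_q\ \ (|q|=n),\qquad
B_{q'}\mapsto\tfrac{1-\tau}2H_q
\]
is an anti-isomorphism from $\Sigma(D_n)$ onto $A$.
\end{theorem}

The product $\circ_0$ is in the spirit of \cite{GR,BB}. The new ingredients are the second involution $\theta_1$ and the explicit ideal. The template rule is integral, whereas ours needs $|D_n|$ to be invertible. In exchange, the basis \eqref{pbw} is adapted to the idempotents and the radical. This leads to the following results.

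\subsection*{The Cartan matrix and the quiver}

Write $A=A^0\oplus A^1$ according to the exponent of $\tau$, and call these the \emph{even} and \emph{odd} parts. Let $\Lambda$ be the set of partitions of size $n$ or of size at most $n-2$. Call $\lambda$ \emph{split} if $|\lambda|=n$ and all its parts are even. Let $\eps_\lambda$ be the content $\lambda$ component of $E$.

We show in Section 3 that the $\eps_\lambda$ for non-split $\lambda\in\Lambda$, together with the $\eps_\lambda^\pm=\frac{1\pm\tau}2\eps_\lambda$ for split $\lambda$, form a complete set of primitive orthogonal idempotents. Write $Y_{\mu\lambda}=\eps_\mu\circ Y\circ\eps_\lambda$, let $J$ be the radical of $A$, and put
\[
\mathsf c^j_{\mu\lambda}=\dim A^j_{\mu\lambda},\qquad
\mathsf a^j_{\mu\lambda}=\dim\bigl(J/(J\circ J)\bigr)^j_{\mu\lambda}.
\]
These numbers determine the Cartan matrix and the quiver by the following \emph{splitting rule}, stated for arrows.
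\begin{itemize}
\item If neither partition is split, there are $\mathsf a^0_{\mu\lambda}+\mathsf a^1_{\mu\lambda}$ arrows $\lambda\to\mu$.
\item If exactly one is split, there are $\mathsf a^0_{\mu\lambda}$ arrows for each choice of its sign.
\item If both are split, there are $\mathsf a^0_{\mu\lambda}$ arrows for equal signs and none for opposite signs.
\end{itemize}
The same rule with $\mathsf c$ in place of $\mathsf a$ gives the Cartan invariants. Our arrows are those of $A$; reverse them for $\Sigma(D_n)$.

For a nonempty partition $\nu$ let $l_\nu=\dim L_\nu$, which is given by Witt's formula. Let $\operatorname{ev}(\nu)$ be the number of even parts of $\nu$. We use commuting variables $s_a,y_a$ and write $s^\nu=\prod_is_{\nu_i}$.

\begin{theorem}\label{cartan}
The number $\mathsf c^0_{\mu\lambda}$ is the coefficient of $s^\lambda y^\mu$ in
\[
\prod_{\ell(\nu)\text{ even}}(1-s^\nu)^{-l_\nu}\prod_{\ell(\nu)\text{ odd}}(1-s^\nu y_{|\nu|})^{-l_\nu}.
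\]
The number $\mathsf c^1_{\mu\lambda}$ is zero if $|\lambda|<n$. If $|\lambda|=n$, it is the coefficient of $s^\lambda y^\mu$ in
\[
(1-s_1)\prod_{\operatorname{ev}(\nu)\text{ even}}(1-s^\nu)^{-l_\nu}\prod_{\operatorname{ev}(\nu)\text{ odd}}(1-s^\nu y_{|\nu|})^{-l_\nu}.
\]
\end{theorem}

\begin{theorem}\label{quiver}
\textup{(a)} We have $\mathsf a^0_{\mu\lambda}=2$ if $\mu$ arises from $\lambda$ by merging three pairwise unequal parts. We have $\mathsf a^0_{\mu\lambda}=1$ if $\mu$ arises by merging three parts of which exactly two are equal, or by deleting two unequal parts. Otherwise $\mathsf a^0_{\mu\lambda}=0$. There is one exception: if $|\lambda|=n$, $\lambda$ has exactly one odd part, and the operation involves that part, then $\mathsf a^0_{\mu\lambda}=0$.

\textup{(b)} Let $\lambda,\mu$ be non-split, with $|\lambda|=n$. Then $\mathsf a^1_{\mu\lambda}$ is at least the coefficient of $s^\lambda y^\mu$ in
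\begin{equation}\label{std}
\prod_{b\ge3}\frac1{1-s_b}\ \prod_{b<b'}\frac1{1-s_bs_{b'}}\ \prod_a\frac1{1-s_ay_a}\ \prod_{a,b}\frac1{1-s_as_by_{a+b}},
\end{equation}
where $a$ is even and $b,b'$ are odd. Equality holds if $\ell(\lambda)\le4$. It also holds if no part of $\lambda$ is the sum of three parts of $\lambda$ that are not all equal.
\end{theorem}

This gives all even arrows for every $n$, and the whole quiver for $n\le8$. Further odd arrows first appear at $n=9$. For large $n$ they behave unlike anything in types $A$ and $B$.

\begin{theorem}\label{wild}
There is a constant $c>0$ such that the following hold for all sufficiently large $n$.

\textup{(a)} For some $\lambda\vdash n$ there are at least $\exp(cn/\log n)$ arrows $\lambda\to\varnothing$. Hence $\Sigma(D_n)$ cannot be generated as an algebra by fewer than $\exp(cn/\log n)$ elements.

\textup{(b)} For every prime $p$ with $n<p\le\exp(cn^{1/30})$, the quiver of $\Sigma(D_n)$ over $\mathbb F_p$ has strictly more arrows than the quiver over $\mathbb Q$.
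\end{theorem}

By (b), the Benson--Lim integer $n_{D_n}$ is divisible by all these primes, although none of them divides $|D_n|$. We borrow the name ``torsion explosion'' from Williamson \cite{W}.

We do not obtain a closed formula for all the odd arrows. Part (b) shows that no formula can be valid uniformly in all characteristics prime to $|W|$, as those in types $A$ and $B$ are. A closed formula special to characteristic zero remains open.

We use standard facts about free Lie algebras \cite{R}. In particular, a multihomogeneous component containing a letter $x$ is spanned by the left-normed brackets $[\dots[[x,x'],x''],\dots]$ that start with $x$.

\section{Proof of the substitution rule}

The faces of a reflection arrangement form a monoid: $FG$ is the face containing $v+\epsilon w$, for $v\in F$, $w\in G$ and small $\epsilon>0$. We use Bidigare's theorem (\cite{Bid}; see \cite[Section 2]{S1}). It says that $\Sigma(W)$ is anti-isomorphic to the algebra of $W$-invariants of the face monoid algebra. Here $\mathcal X_J$ corresponds to the orbit sum of the face of the fundamental chamber with stabilizer $W_J$.

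\paragraph{Step 1: a larger algebra.}
A face of the $B_n$ arrangement is a list $G=(Z;C_1,\dots,C_l)$. Here $Z$ is the set of vanishing coordinates. The blocks $C_s$ are nonempty sets of signed indices, with $v_i=t_s$ for $i\in C_s$, where $v_{-i}=-v_i$ and $0<t_1<\dots<t_l$. The \emph{type} of $G$ is $(|C_1|,\dots,|C_l|)$. If $Z=\varnothing$, let $\operatorname{sgn}G$ be the sign of $v_1\cdots v_n$.

Let $R$ be the algebra of $D_n$-invariants in the face algebra of $B_n$. It has the basis
\[
b^0_q=\sum_{G\text{ of type }q}G\quad(|q|\le n),\qquad
b^1_q=\sum_{G\text{ of type }q}\operatorname{sgn}(G)\,G\quad(|q|=n).
\]
The face $FG$ has at least as many blocks as $G$. So the number of blocks filters $R$ by left ideals. Identify the associated graded left $R$-module with the vector space $\tilde A$ by $b^j_c\leftrightarrow\tau^jx_c$. We denote this action by a dot.

\paragraph{Step 2: the action.}
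Let $G$ have type $c=(c_1,\dots,c_l)$, and let $F$ have type $q=(q_1,\dots,q_k)$. Then $FG$ has exactly $l$ blocks if and only if $F$ lies in the linear span of $G$. Such faces $F$ correspond to the maps $\phi:\{1,\dots,l\}\to\{0,\pm1,\dots,\pm k\}$ with $\sum_{|\phi(s)|=r}c_s=q_r$ for $1\le r\le k$. The $r$th block of $F$ is the union of the $C_s$ with $\phi(s)=r$ and the $-C_s$ with $\phi(s)=-r$.

The blocks of $FG$ begin with the $C_s$ with $\phi(s)=0$, in increasing order of $s$. Then, for $r=1,\dots,k$ in turn, come the $-C_s$ with $\phi(s)=-r$ in decreasing order, followed by the $C_s$ with $\phi(s)=r$ in increasing order. For fixed $\phi$, the map $G\mapsto FG$ is thus a bijection onto the faces of a rearranged type $c^\phi$.

Put $\chi(\phi)=\prod_{\phi(s)<0}(-1)^{c_s}$. If $\operatorname{sgn}G$ is defined, it equals $\chi(\phi)\operatorname{sgn}(FG)$. If $\operatorname{sgn}F$ is defined, it equals $\operatorname{sgn}(FG)$. Therefore
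\[
b^i_q\cdot\tau^jx_c=\tau^{i+j}\sum_\phi\chi(\phi)^jx_{c^\phi}.
\]
Give $T$ the Hopf structure in which the letters are primitive, with antipode $\mathsf S$, counit $\eta$ and convolution $*$. The map $\mathsf S\theta_j$ reverses a word of weight $d$ and multiplies it by $(-1)^{jd}$. With $\psi_j=(\mathsf S\theta_j)*\mathrm{id}$, the last formula becomes
\begin{equation}\label{conv}
b^i_q\cdot\tau^jg=\tau^{i+j}\,(\mathrm{id}*\pi_{q_1}\psi_j*\dots*\pi_{q_k}\psi_j)(g).
\end{equation}

\paragraph{Step 3: the action is substitution.}
Let $g=u\exp P$, with $u\in U_j$ and $P\in L_j^-$. Such elements span $\bar T$, by \eqref{pbw} and polarization. The element $\exp P$ is group-like up to weight $n$, and $U_j$ is a Hopf subalgebra fixed pointwise by $\theta_j$. Hence
\[
\psi_j(g)=\sum\exp(P)\,\mathsf S(u_{(1)})u_{(2)}\exp(P)=\eta(u)\exp2P.
\]
So the convolution in \eqref{conv} sends $g$ to $u\exp(P)\,\pi_{q_1}(\exp2P)\cdots\pi_{q_k}(\exp2P)$. On the other hand, \eqref{rule} gives
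\begin{equation}\label{subst}
f\circ_j(u\exp P)=u\,f(\pi_1P,\pi_2P,\dots).
\end{equation}
Define a linear map $\Phi:R\to\tilde A$ by $\Phi(b_q^i)=\tau^iEH_q$. Comparing the two computations, we get $r\cdot m=\Phi(r)\circ m$ for all $r\in R$ and $m\in\tilde A$.

The map $\Phi$ is bijective, because $EH_q$ is $2^kx_q$ plus longer words. By \eqref{subst} we have $m\circ E=m$, so $\Phi(r)=r\cdot E$. Thus
\[
\Phi(rr')=r\cdot(r'\cdot E)=\Phi(r)\circ\Phi(r').
\]
So $\circ$ is associative and $\Phi$ is an algebra isomorphism.

\paragraph{Step 4: passing to type $D$.}
Forgetting the coordinate hyperplanes is a surjective homomorphism from the face monoid of $B_n$ to that of $D_n$. By averaging, it maps $R$ onto the invariant algebra of type $D_n$. That algebra has dimension $2^n$, and $\dim R=2^n+2^{n-1}$. So the kernel has dimension $2^{n-1}$.

The three faces $(\{i\};C_1,\dots)$, $(\varnothing;\{i\},C_1,\dots)$ and $(\varnothing;\{-i\},C_1,\dots)$ have the same image. So the kernel contains the $2^{n-1}$ independent elements $b^0_{(1,q)}-2b^0_q$ and $b^1_{(1,q)}$ with $|q|=n-1$, and they span it. Their images under $\Phi$ are
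\[
2x_1H_q-2(1+x_1)H_q=-2H_q\qquad\text{and}\qquad2\tau x_1H_q.
\]
These span $T[n-1]\oplus\tau x_1T[n-1]$.

Finally, take the fundamental chamber $|v_1|<v_2<\dots<v_n$. The orbit sums belonging to the three kinds of basis element are the images of $b_q^0$, $\frac12(b_q^0+b_q^1)$ and $\frac12(b_q^0-b_q^1)$. Theorem~\ref{main} follows from Bidigare's theorem. \qed

\medskip
The $b_q^0$ span the $B_n$-invariants, so $(\bar T,\circ_0)$ is anti-isomorphic to $\Sigma(B_n)$. The quotient $\Sigma(B_{n-2})$ of \cite{BvW} is therefore just the truncation of $A$ at weight $n-2$.

\section{The Cartan matrix and the explicit arrows}

By \eqref{rule}, right multiplication by $\eps_\lambda$ is the projection $p_\lambda$ onto content $\lambda$. For homogeneous $P_i$, left multiplication by $\eps_\mu$ fixes $\tau^ju(P_1,\dots,P_r)$ if the weights of the $P_i$ form $\mu$, and kills it otherwise. So $\tilde A^j_{\mu\lambda}$ is the part of $U_j\otimes S(L_j^-)$ of content $\lambda$ whose symmetric factors have weights $\mu$. (For $j=1$ we require $|\lambda|=n$.)

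\begin{proof}[Proof of Theorem~\ref{cartan}]
Count PBW monomials in this description. For $j=1$, note that $x_1\in L_1^+$. Passing to $A$ therefore replaces $U_1$ by $U_1/x_1U_1$, which multiplies the generating function by $1-s_1$.
\end{proof}

Give $A_{\mu\lambda}$ the \emph{degree} $\ell(\lambda)-\ell(\mu)$. This is a nonnegative grading of $A$, and $A^0$ lives in even degrees. In degree zero, $u$ is a scalar and every $P_i$ is a letter. So the degree zero part is spanned by the $\eps_\lambda$ and, for split $\lambda$, the $\tau\eps_\lambda$. It is a product of copies of $\kk$, with the primitive idempotents listed in the introduction. The radical $J=J^0\oplus J^1$ is the part of positive degree.

Let $\lambda$ be split. By \eqref{rule}, $\tau\eps_\lambda$ acts as $\tau^jg\mapsto\tau^{j+1}g$, both on $\eps_\lambda\circ A$ from the left and on $A\circ\eps_\lambda$ from the right. This involution exchanges even and odd parts and preserves $J$ and $J\circ J$. Its eigenspaces are cut out by $\eps_\lambda^\pm$. This proves the splitting rule.

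For a Lie monomial $P$ of odd length at least $3$ and weight $d$, let $\partial_P$ be the derivation of $T$ that sends $x_d$ to $P$ and kills the other letters. Extend this notation linearly in $P$, and let $\nn$ be the span of the $\partial_P$. Let $\bar J$ be the positive degree part of $(\bar T,\circ_0)$. Its image in $A$ is $J^0$.

\begin{lemma}\label{gen}
The algebra $\bar J$ is generated by its elements of degree $2$. Moreover $T[n]\circ_0\bar J=\nn T[n]$.
\end{lemma}

\begin{proof}
Put $r_g(f)=f\circ_0g$. The map $g\mapsto r_g$ is an injective anti-homomorphism. Let $M_u$ denote left concatenation by $u\in U_0$. By \eqref{rule}, $r_{uE}=M_u$ and $r_{\partial_PE}=\partial_P$.

More generally, let $g=u(P_1,\dots,P_s,x_{a_1},\dots,x_{a_t})$, with each $P_i$ of length at least $3$. Then $r_g$ is a scalar multiple of $M_u\,\partial_{P_1,\dots,P_s}\,p_\mu$ for a suitable $\mu$. Here $\partial_{P_1,\dots,P_s}$ substitutes $P_1,\dots,P_s$, in all possible ways, for $s$ different occurrences of letters of the same respective weights. We have
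\[
\partial_{P_1,\dots,P_s}=\partial_{P_1}\partial_{P_2,\dots,P_s}-\sum_{i\ge2}\partial_{P_2,\dots,\partial_{P_1}P_i,\dots,P_s}.
\]
So for $g\in\bar J$, the operator $r_g$ is a combination of nonempty products of operators $\partial_P$ and $M_Q$ $(Q\in L_0^+)$, each product multiplied by some $p_\mu$. Each $M_Q$ kills $T[n]$ in $\bar T$, so the second assertion follows.

For the first assertion, take $P$ and $Q$ to be left-normed brackets starting with a letter of largest weight. If $P=[[P',x_a],x_b]$ has length at least $5$, then the weight $d$ of $P'$ exceeds $a$ and $b$. Hence $\partial_P=[\partial_{P'},\partial_{[[x_d,x_a],x_b]}]$. Likewise, if $Q=[P',x_a]$ has length at least $4$, then $M_Q=[\partial_{P'},M_{[x_d,x_a]}]$. By induction we need only $P$ of length $3$ and $Q$ of length $2$. These operators come from elements of degree $2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{quiver}(a)]
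The even part of $J\circ J$ is $J^0\circ J^0+J^1\circ J^1$. By Lemma~\ref{gen}, $J^0/(J^0\circ J^0)$ is the degree $2$ part of $A^0$. In degree $2$, either one $P_i$ has length $3$, or $u$ is a bracket of two letters. The dimensions of the corresponding Lie components give the multiplicities stated before the exception.

It remains to find the products of two odd elements of degree $1$. An odd basis element of degree $1$ has the form
\[
\tau x_b(\text{even letters})\qquad\text{or}\qquad\tau([x_a,x_b],\text{even letters}),
\]
with $a$ even and $b$ odd. Its content $\lambda\vdash n$ thus has exactly one odd part $b$. An element of the first form has $|\mu|<n$, so it is killed by left multiplication by $A^1$. Multiply an element of the second form on the left by the composable odd basis elements of degree $1$. We obtain nonzero multiples of
\[
[x_a,x_b](\text{even letters})\qquad\text{and}\qquad([x_{a'},[x_a,x_b]],\text{even letters}).
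\]
These span exactly the degree $2$ components in which the part $b$ is deleted or merged.
\end{proof}

Now let $\lambda\vdash n$ and $\mu$ be non-split. Then $A^1\circ\eps_\lambda$ and $\eps_\mu\circ A^1$ lie in $J$. The odd part of $J\circ J$ is $J^1\circ J^0+J^0\circ J^1$. So Lemma~\ref{gen} gives
\begin{equation}\label{odd}
\mathsf a^1_{\mu\lambda}=\dim\Bigl(T[n]\big/\bigl(x_1T[n-1]+\nn T[n]+\bar J\circ_1T[n]\bigr)\Bigr)_{\mu\lambda}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{quiver}(b)]
In this proof $a,a',a''$ are even and $b,b'$ are odd. Let $I_3$ be the concatenation ideal of $T$ generated by the Lie elements of length $3$. It contains all Lie elements of greater length. Let $I$ be the ideal generated by $I_3$ and the $[x_a,x_{a'}]$.

The quotient $T/I$ is the enveloping algebra of a Lie algebra on which $\theta_1$ acts. The $+1$ eigenspace has basis $x_b$, $[x_b,x_{b'}]$ $(b<b')$. The $-1$ eigenspace has basis $x_a$, $[x_a,x_b]$. By PBW, \eqref{std} is the generating function of $T/(x_1T+I)$.

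Clearly $\nn T\subseteq I$. Each basis element of $\bar J$ has a Lie factor of length at least $2$, and substituting elements of $L_1^-$ into that factor gives an element of $I$. So $\bar J\circ_1T[n]\subseteq I$. The inequality now follows from \eqref{odd}.

Assume one of the two hypotheses on $\lambda$. We first show that $(I_3)_\lambda\subseteq\nn T$. Consider $vPv'$ of content $\lambda$, where $v,v'$ are words and $P\ne0$ is a Lie monomial of length $3$ and weight $d$. If $d$ is not a part of $\lambda$, then $vPv'=\partial_P(vx_dv')$. Otherwise the hypothesis forces $vv'=x_d$. In that case $Px_d+x_dP=\partial_P(x_d^2)$. Also $[P,x_d]$ is a combination of brackets $[P',x_i]$ in which $P'$ contains $x_d$. The weight of $P'$ is then not a part of $\lambda$, so the first case applies.

Modulo $I_3$, the elements $[x_a,x_{a'}]$ are central. So $I/I_3$ is spanned by elements $u[x_a,x_{a'}](P_1,\dots,P_r)$ with $u\in U_1$, $a\neq a'$, and each $P_i$ of the form $x_{a''}$ or $[x_{a''},x_b]$. Let $\kappa$ list the weights of the $P_i$. Every $P_i$ of even weight is a letter, so
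\[
([x_a,x_{a'}]\eps_\kappa)\circ_1u(x_a,x_{a'},P_1,\dots,P_r)
=(m_a(\kappa)+1)(m_{a'}(\kappa)+1)\,u[x_a,x_{a'}](P_1,\dots,P_r).
\]
The scalar is invertible. Hence $I_\lambda$ lies in the denominator of \eqref{odd}, and equality holds.
\end{proof}

\paragraph{Examples.}
For $n=5$ there are $14$ vertices and the ten arrows
\[
21\to\varnothing,\quad5\to\varnothing,\quad41\to5,\quad32\to5,\,2,\quad221\to32,\quad311\to5,\,1,\quad2111\to41,\,11.
\]
This quiver has $14+10+6+2=32$ paths. This agrees with the observation in \cite{P2} that $\Sigma(D_5)$ is a path algebra.

For $n=9$ take $\lambda=42111$ and $\mu=54$. The space $A^1_{\mu\lambda}$ has degree $3$, with basis $\tau(x_4,\ad(x_1)^3x_2)$ and $\tau(\ad(x_1)^2x_2,[x_4,x_1])$. By the proof of (a), products of radical elements in this space factor through $441$, and they span a line. So $\mathsf a^1_{\mu\lambda}=1$, while the coefficient in \eqref{std} is $0$.

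\section{Many arrows}

Let $\OO=\{3,5,7,\dots\}$. Suppose $\lambda\vdash n$ has at least three parts, all in $\OO$. Then $T_\lambda\subseteq U_1$, so $A^1\circ\eps_\lambda=A^1_{\varnothing\lambda}$. The terms $x_1T[n-1]$ and $\bar J\circ_1T[n]$ of \eqref{odd} vanish in content $\lambda$, and $\mathsf a^0_{\varnothing\lambda}=0$. So there are exactly $\dim(T/\nn T)_\lambda$ arrows $\lambda\to\varnothing$.

Only letters with weights in $\OO$ enter this computation. \emph{From now on $T$, $L$ and $\nn$ use only these letters.} In particular, length and weight have the same parity.

Put $S^\kappa=\bigotimes_dS^{m_d(\kappa)}(L[d])$. Symmetrization $S(L)\to T$ commutes with $\nn$, and $\nn$ preserves each $L[d]$. Hence
\begin{equation}\label{sum}
\#\{\text{arrows }\lambda\to\varnothing\}=\sum_{\kappa\vdash n}\dim(S^\kappa/\nn S^\kappa)_\lambda.
\end{equation}
The next lemma computes certain summands. It uses the familiar slice method from the invariant theory of unipotent groups.

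\begin{lemma}\label{slice}
Let $w$ be even and $M=S^r(L[w])$. Let $\rho\vdash n-rw$ have set of parts $K\subseteq\OO$, and suppose that $m_d:=m_d(\rho)\ge\lfloor rw/d\rfloor$ for all $d\in K$. Let $\nn'$ be the span of the $\partial_P$ for which the weight of $P$ is not in $K$. Put $\kappa=(w^r)\cup\rho$, so that $S^\kappa=M\otimes S^\rho$. Then $v\mapsto v\otimes\prod_dx_d^{m_d}$ induces an isomorphism
\[
M/\nn'M\ \cong\ S^\kappa/\nn S^\kappa.
\]
It takes content $\nu$ to content $\nu\cup\rho$.
\end{lemma}

\begin{proof}
The map is well defined because $\nn'$ kills $x_d$ for $d\in K$.

\emph{Surjectivity.} Consider $v\otimes Pz$, where $P\in L[d]$ has length at least $3$ and $z$ is a product of Lie monomials containing exactly $m$ factors $x_d$. Then $\partial_P(v\otimes x_dz)$ equals $(m+1)\,v\otimes Pz$ plus terms with fewer non-letter factors in $S^\rho$. Induct on the number of such factors.

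\emph{Injectivity.} We construct a left inverse. For $d\in K$ let $y_d$ be the generic element of $L[d]$, with indeterminate coordinates in a basis of Lie monomials. Let $t_d$ be its $x_d$-coordinate. After inverting the $t_d$, let $g_y$ be the automorphism of $L$ that sends $x_d$ to $y_d/t_d$ for $d\in K$ and fixes the other letters. Put
\[
F(v,y)=\prod_{d\in K}t_d^{m_d}\cdot g_y^{-1}(v)\pmod{\nn'M}.
\]
For $a\in K$ we have $g_y^{-1}(x_a)=x_a-t_a^{-1}g_y^{-1}(y_a-t_ax_a)$, and $y_a-t_ax_a$ involves only letters of weight less than $a$. By induction on $a$, the element $g_y^{-1}(x_a)$ has a pole of order at most $\lfloor a/d\rfloor$ in $t_d$. So $g_y^{-1}(v)$ has a pole of order at most $\lfloor rw/d\rfloor$.

Thus $F$ is polynomial in $y$, and it is homogeneous of degree $m_d$ in $y_d$. Since $m_d!$ is invertible, there is a linear map $F':S^\kappa\to M/\nn'M$ with $F'(v\otimes\prod y_d^{m_d})=F(v,y)$.

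Let $\partial\in\nn$ and $h=1+\epsilon\partial$, where $\epsilon^2=0$. Applying $h$ to $y_d$ does not change $t_d$. So $g_{hy}^{-1}hg_y$ fixes $x_d$ for all $d\in K$. This automorphism preserves weight, is the identity modulo $\epsilon$, and induces the identity on $L/[L,L]$. It therefore equals $1+\epsilon\partial'$, with $\partial'$ in the scalar extension of $\nn'$. It follows that $F(hv,hy)=F(v,y)$, so $F'$ kills $\partial S^\kappa$. Setting $y_d=x_d$ shows that $F'$ is the required left inverse.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{wild}(a)]
Let $j=\lceil2\log_2n\rceil$, $w=8j+12$ and $r=\lfloor(n-6)/w^2\rfloor$. Consider the left-normed brackets consisting of $x_7$ followed by $j$ letters $x_3$ and $j+1$ letters $x_5$ in any order. They are linearly independent, so $\dim L[w]\ge\binom{2j+1}j\ge2^j\ge n^2$.

Let $\rho$ contain $\lfloor rw/d\rfloor$ copies of each $d\in\OO$ with $d<w$. So far $rw+|\rho|\le rw^2\le n-6$. Add one or two parts from $\OO$ to make $rw+|\rho|=n$. In Lemma~\ref{slice} we now have $\nn'M=0$. By \eqref{sum}, the number of arrows into $\varnothing$ from partitions of $n$ is at least
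\[
\dim S^r(L[w])\ge n^{2r}/r!\ge n^r=\exp(\Omega(n/\log n)).
\]
There are only $\exp(O(\sqrt n))$ partitions of $n$, which gives the first assertion.

An extension of one one-dimensional module by another is determined by one off-diagonal matrix entry for each algebra generator. So no arrow multiplicity exceeds the number of generators.
\end{proof}

\section{Torsion explosion}

Lemma~\ref{slice} lets us kill chosen odd weight components of a free Lie algebra. We show that this can create very large torsion.

\begin{proposition}\label{torsion}
For every prime $p$ there are an even integer $w=O((\log p)^{15})$, a partition $\nu\vdash w$ with parts in $\OO$, and a set $\mathcal D\subset\OO$ containing no part of $\nu$, with the following property. Let $\mathfrak L$ be the free Lie ring over $\mathbb Z$ on the letters $x_a$ with $a$ a part of $\nu$. Let $\mathfrak I$ be the ideal generated by the $\mathfrak L[d]$ with $d\in\mathcal D$. Then $G=(\mathfrak L/\mathfrak I)_\nu$ has an element of order $p$.
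\end{proposition}

The idea is to let two letters $b$ and $c$ travel along a long word. They can do so in either order, and the two orders produce different integer multiples of the same element.

\begin{proof}
We work first with an abstract alphabet, and assign weights in Step 4. Contents are written additively, and $\ct W$ is the content of a word $W$.

\paragraph{Step 1: two congruent products.}
Choose $r=O(\log p)$ with $2^r>p$. Consider the numbers $2q$, where $q$ runs over the first $r$ primes. Their subset products are distinct integers, and two of them are congruent modulo $p$. So there are even numbers $k_1,\dots,k_m\ge2$ and marks $t_1,\dots,t_m\in\{b,c\}$ such that the products $\Pi_t=\prod_{s:\,t_s=t}k_s$ satisfy
\[
\Pi_b\ne\Pi_c,\qquad\Pi_b\equiv\Pi_c\pmod p.
\]
We may assume that $m$ is odd: otherwise append $4$ marked $b$, and $2,2$ marked $c$. The $r$th prime is $O(r^2)$, so $N:=\sum_s(k_s+3)$ is $O(r^3)$. Note that $N$ is odd.

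\paragraph{Step 2: a graph.}
The alphabet consists of $z_0,z_1,z_2,z_3,y,y',b,c$ and of $a_s,e_s,g_s,h_s$ for $1\le s\le m$. Define
\[
Z=z_0z_1z_2z_3z_3,\qquad
U=\prod_{s=1}^me_sa_s^{k_s}g_sh_s,\qquad
V=\prod_{s=1}^ma_se_sa_s^{k_s-1}g_sh_s.
\]
We call the $s$th factor of $U$ or $V$ the $s$th \emph{cell}. Let $u_i$ and $v_i$ be the contents of the prefixes of length $i$ of $U$ and $V$. They are equal unless position $i$ is exactly one step into a cell. Let $\mathcal A$ consist of the contents
\begin{gather*}
0,\qquad c,\qquad y+b+v_N+y',\qquad\omega:=y+b+c+v_N+y',\\
y+u_i,\qquad y+b+v_i,\qquad y+c+v_i,\qquad y+b+c+v_i\qquad(0\le i\le N).
\end{gather*}
The vertices of a directed graph $\Gamma$ are the contents of the proper prefixes of $Z$, and the contents $\ct Z+\alpha$ with $\alpha\in\mathcal A$. We name the latter simply by $\alpha$. Whenever two vertices differ by a single letter, there is an edge labelled by that letter from the smaller to the larger. Thus paths spell words. Put $\nu=\ct Z+\omega$. Its length $N+9$ is even.

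Let $\mathcal R$ be the set of contents of the following words, for all $s$ and all $t\in\{b,c\}$:
\[
ybc,\quad bcy',\quad ta_se_s,\quad tg_sh_s,\quad
ta_sa_s\ \ (\text{if }t=t_s),\quad ta_s^{k_s-1}g_s\ \ (\text{if }t\ne t_s).
\]
All these words have odd length at least $3$.

\paragraph{Step 3: a representation over $\mathbb F_p$.}
For $t\in\{b,c\}$ put $\phi_t(0)=1$. If cell $s$ starts after position $i$, and $1\le j\le k_s+3$, put
\begin{equation}\label{phi}
\phi_t(i+j)=\begin{cases}
-\min(j-1,k_s)\,\phi_t(i)&\text{if }t=t_s,\\
-\min(j-1,1)\,\phi_t(i)&\text{if }t\ne t_s.
\end{cases}
\end{equation}
Then $\phi_t(N)=-\Pi_t$. Give the edge $y+u_i\to y+t+v_i$ the coefficient $\phi_t(i)$. This edge is missing only when $i$ is one step into a cell, and there $\phi_t(i)=0$. Give all other edges the coefficient $1$. The letters then act on the right on the $\mathbb F_p$-span of the vertices, by following edges with these coefficients.

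\emph{Claim: every Lie element with content in $\mathcal R$ acts as zero.} We use two facts about Lie elements.
\begin{enumerate}
\item[(i)] Let $W$ be a nonempty word not containing $t$. The coefficients of the words obtained by inserting $t$ in $W$ sum to zero. This is orthogonality to shuffles.
\item[(ii)] In length $3$, a word and its reversal have the same coefficient.
\end{enumerate}
The paths of content $\ct{ybc}$ are the three insertions of $c$ in $yb$, each with coefficient $1$. The paths of content $\ct{bcy'}$ are the three insertions of $c$ in $by'$, each with coefficient $-\Pi_b=-\Pi_c$ in $\mathbb F_p$. In both cases the three paths have the same endpoints, and (i) applies.

For the other contents in $\mathcal R$, fix the endpoints of the path. If it ends at a vertex $y+b+c+v_i$, then the paths are the insertions of $t$ in a fixed factor of $V$. They all have coefficient $1$, and (i) applies.

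Otherwise the path runs from some $y+u_i$ to some $y+t+v_{i'}$, within one cell. Number the positions in that cell $0,\dots,k+3$, and drop the index $s$. There are four cases.
\begin{itemize}
\item Content $\ct{tae}$. The path starts at position $0$. The paths are $tae$ and $eat$, with opposite coefficients. Use (ii).
\item Content $\ct{tgh}$. The path starts at position $k+1$, and $\phi_t$ is constant on $k+1,k+2,k+3$. Use (i).
\item Content $\ct{taa}$, with $t=t_s$. The path starts at a position $j$ with $1\le j\le k-1$. The Lie component is spanned by $taa-2ata+aat$. This acts by $\phi_t(j)-2\phi_t(j+1)+\phi_t(j+2)=0$.
\item Content $\ct{ta^{k-1}g}$, with $t\ne t_s$. The path starts at position $2$, and $\phi_t$ is constant on $2,\dots,k+2$. Use (i).
\end{itemize}
This proves the claim.

\paragraph{Step 4: the weights.}
Let $\mathcal K$ consist of the following contents.
\begin{enumerate}
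\item[(K1)] The elements of $\mathcal R$, and $\ct{z_1z_3z_3}$.
\item[(K2)] Those contents $\ct{z_0xx'}$ and $\ct{z_0z_1z_2xx'}$, for letters $x,x'$, that are not vertices of $\Gamma$.
\item[(K3)] For each $\beta=\alpha+x\notin\mathcal A$, where $\alpha\in\mathcal A$ and $x$ is a letter other than the $z_i$, whichever of $\ct Z+\beta$ and $\ct Z+\beta-z_0$ has odd length.
\end{enumerate}
All have odd length at least $3$. A path containing $z_0$ starts at the initial vertex. A path containing $z_1$ but not $z_0$ starts at the vertex $z_0$. Hence no path has content in $\mathcal K\setminus\mathcal R$.

Let $\mathcal G$ be the set of contents of paths, with $\mathcal R$ removed. It contains every single letter and is disjoint from $\mathcal K$. Both $\mathcal G$ and $\mathcal K$ have $O(N^2)$ elements.

We choose weights in $\OO$ for the letters so that distinct elements of $\mathcal G\cup\mathcal K$ get distinct weights. This asks that a product of $O(N^4)$ nonzero linear forms should not vanish. A nonzero polynomial cannot vanish on a grid whose side exceeds its degree. So weights of size $O(N^4)$ suffice.

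Distinct letters now have distinct weights, and we identify each letter with the corresponding $x_a$. The weight $w$ of $\nu$ is even, and $w=O(N^5)=O((\log p)^{15})$. Let $\mathcal D$ be the set of weights of the elements of $\mathcal K$. It lies in $\OO$ and contains no part of $\nu$. A content with weight in $\mathcal D$ is not in $\mathcal G$, so it either lies in $\mathcal R$ or is not the content of any path. Hence \emph{$\mathfrak I$ acts as zero in the representation of Step 3.}

\paragraph{Step 5: only paths survive in $G$.}
For a word $W$ not containing $z_0$, let $\{W\}$ be the class in $\mathfrak L/\mathfrak I$ of the left-normed bracket of $z_0W$. Extend this notation linearly. Then $\{WW'\}=0$ if $\ct{z_0W}\in\mathcal K$. Also $\{WPW'\}=0$ if $P$ is a Lie element with content in $\mathcal K$.

By (K2), a word $W$ of length at least $4$ has $\{W\}=0$ unless it begins with $z_1z_2z_3z_3$ or $z_2z_1z_3z_3$. The second beginning also gives zero, because (K1) and (K2) give
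\[
\{z_2z_1z_3z_3\}=2\{z_2z_3z_1z_3\}-\{z_2z_3z_3z_1\}=0.
\]
Now suppose that $z_0W$ has content $\nu$ and begins with $Z$, but is not a path. Let $W'$ be the shortest prefix of $W$ such that $z_0W'$ is not a path. By (K3), one of $\ct{z_0W'}$ and $\ct{W'}$ lies in $\mathcal K$. In the first case $\{W'\}=0$. In the second case, let $P$ be the left-normed bracket of $W'$. It equals $W'$ plus words not beginning with $z_1$, so $\{W'\}=\{P\}=0$.

Thus, in any relation in $G$, we may delete all words that are not paths.

\paragraph{Step 6: sliding.}
Let $t,a,g$ be any three distinct letters with $\ct{ta^jg}\in\mathcal R$, where $j\ge1$. Suppose that the paths between two vertices are exactly the insertions of $t$ in $a^jg$. Fix a path from the initial vertex to the first of them, and a path from the second to $\omega$. Let $\psi(i)\in G$ be the class of the full path in which $t$ is inserted after $i$ letters of $a^jg$. \emph{Then $\psi$ is constant.}

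To see this, use the Lie element $\ad(a)^i\ad(g)\ad(a)^{j-i}t$, and keep only the words in which $g$ follows every $a$. For $i=j$ we are left with $a^j(gt-tg)$, so $\psi(j+1)=\psi(j)$. For $i<j$ we are left with $-a^i(\ad(a)^{j-i}t)g$. So the $(j-i)$th difference of $\psi(i),\dots,\psi(j)$ vanishes. Descending induction on $i$ gives $\psi(i)=\psi(j)$.

\paragraph{Step 7: the torsion element.}
Let $\{t,t'\}=\{b,c\}$. For $i\le j$ with $u_i=v_i$, let $\xi_t(i,j)\in G$ be the class of the left-normed bracket of the path
\[
Z\,y\,U_{[1,i]}\,t\,V_{[i+1,j]}\,t'\,V_{[j+1,N]}\,y'.
\]
Here the subscripts indicate ranges of positions. Sliding $c$ along $yb$, and along $by'$, gives
\begin{equation}\label{caps}
\xi_b(0,0)=\xi_c(0,0)=:\xi,\qquad\xi_b(N,N)=\xi_c(N,N).
\end{equation}

First keep $i=0$, and move $t'$ through a cell $aea^{k-1}gh$ of $V$. Sliding along $ae$ and along $ea$ shows that the class is the same at positions $0,1,2,3$ of the cell. If $t'=t_s$, the relation $t'aa-2at'a+aat'$ extends this to position $k+1$. If $t'\ne t_s$, sliding along $a^{k-1}g$ does so. Sliding along $gh$ finishes the cell. Hence $\xi_t(0,N)=\xi$.

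Next keep $j=N$, and move $t$ through a cell. Let $\psi(l)$ be the class with $t$ at position $l$ of the cell, and put $\psi(1)=0$. The paths involved are those listed in Step 3. The relation $[t,[a,e]]$ gives $\psi(2)=-\psi(0)$. If $t=t_s$, the relations $taa-2ata+aat$ give $\psi(k+1)=k\psi(2)$. If $t\ne t_s$, sliding gives $\psi(k+1)=\psi(2)$. Sliding along $gh$ gives $\psi(k+3)=\psi(k+1)$. Since $m$ is odd, we obtain $\xi_t(N,N)=-\Pi_t\,\xi$.

By \eqref{caps}, $(\Pi_b-\Pi_c)\xi=0$. So $\xi$ has finite order. In the representation of Step 3, only the word of $\xi$ that begins with $z_0$ acts on the initial vertex, and it sends that vertex to $\omega$ with coefficient $1$. So $\xi\notin pG$. The order of $\xi$ is therefore divisible by $p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{wild}(b)]
Take $w,\nu,\mathcal D,G$ from Proposition~\ref{torsion}. If the constant $c$ is small enough, then $p\le\exp(cn^{1/30})$ implies $n\ge w^2+2w+2$.

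Let $\rho$ contain $\lfloor w/d\rfloor$ copies of each $d\in\OO\setminus\mathcal D$ with $d<w$. So far $w+|\rho|\le w^2$. Add one or two odd parts larger than $w$ to make $w+|\rho|=n$. Put $\lambda=\nu\cup\rho$.

Let $\kk$ be $\mathbb Q$ or $\mathbb F_p$; the latter is allowed because $p>n$. By Lemma~\ref{slice} with $r=1$, the summand $\kappa=(w)\cup\rho$ of \eqref{sum} is $\dim(L/\nn'L)_\nu$. Only the $\partial_P$ with weight $d\in\mathcal D$ contribute to $(\nn'L)_\nu$. Since $d$ is not a part of $\nu$, they act by substituting $P$ for the unique $x_d$ in a Lie monomial. So $(\nn'L)_\nu$ is spanned by the image of $\mathfrak I_\nu$, and this summand equals $\dim(G\otimes\kk)$. As $G$ is finitely generated and has $p$-torsion, this is strictly larger over $\mathbb F_p$ than over $\mathbb Q$.

Every other summand of \eqref{sum} is the corank of an integer matrix, so it is at least as large over $\mathbb F_p$ as over $\mathbb Q$. Hence there are strictly more arrows $\lambda\to\varnothing$ over $\mathbb F_p$.

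Finally, $A$, its idempotents and $J$ are defined over $\mathbb Z[1/n!]$. So no other arrow multiplicity decreases on reduction modulo $p$, and the total number of arrows strictly increases.
\end{proof}

\end{document}
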